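\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}
\newtheorem*{theoremc}{Theorem C}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title[Interpolating Sequences for Besov--Sobolev Spaces]{Interpolating Sequences for Besov--Sobolev Spaces of the Ball and Their Multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Besov--Sobolev spaces $B_p^\sigma$ of the unit ball, $1<p<\infty$, $\sigma\geq0$, for which separation and the Carleson measure condition characterize the interpolating sequences, either of the space or of its multiplier algebra. This happens exactly when $p\sigma<1$, or $p\sigma=1$ and $p\geq2$. The case $\sigma=0$ settles a problem left open by Arcozzi, Rochberg and Sawyer.
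\end{abstract}
\maketitle
\tableofcontents

\section{Overview}

This section explains the problem and states the results. The estimates start in Section \ref{kernels}.

\subsection{Interpolating Sequences for the Hardy and Dirichlet Spaces}

The model for what follows is the theorem of Carleson \cite{C} and Shapiro and Shields \cite{SS}. It says that three properties of a sequence $Z=\{z_j\}$ in the disk are the same. The first is that $H^\infty$, the multiplier algebra of $H^2$, restricts to $\ell^\infty$ on $Z$. The second is that $H^2$ restricts to the $\ell^2$ space with weights $1-|z_j|^2$. The third is that $Z$ is hyperbolically separated and these weights define a Carleson measure. Bishop \cite{Bi} and Marshall and Sundberg \cite{MS} found the same pattern in the Dirichlet space, with logarithmic weights and a stronger notion of separation. Both spaces belong to a natural scale of spaces on the ball, and we ask how far along that scale the pattern persists.

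\subsection{Interpolating Sequences for Besov--Sobolev Spaces}

Let $\mathbb B$ be the unit ball of $\mathbb C^n$, $n\geq1$, and let $R$ be the radial derivative. Fix $1<p<\infty$ and $\sigma\geq0$, put $s=p\sigma$, and write
\[
\rho(z)=1-|z|^2,\qquad d\lambda=\rho^{-n-1}dV,\qquad d\nu=\rho^{s}d\lambda,\qquad D_kf=\rho^k|R^kf|.
\]
The Besov--Sobolev space $X=B_p^\sigma$ consists of the holomorphic functions with
\[
\|f\|^p=|f(0)|^p+\int_{\mathbb B}(D_mf)^p\,d\nu<\infty .
\]
Here $m\geq1$ is an integer with $mp+s>n$, and all such $m$ give equivalent norms \cite{ZZ}. For $\sigma=0$ this is the Besov space $B_p$, which is the Dirichlet space if $n=1$ and $p=2$. For $p=2$, $s=1$ it is the Drury--Arveson space, which is $H^2$ if $n=1$. The multiplier algebra $\mathcal M(X)$ is continuously contained in $X\cap H^\infty$.

It is standard that evaluation at $z$ has norm comparable to $\mu(z)^{-1/p}$, where
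\[
\mu(z)=\rho(z)^s\quad\text{if }s>0,\qquad \mu(z)=\Big(\log\frac2{\rho(z)}\Big)^{1-p}\quad\text{if }s=0 .
\]
For a sequence $Z=\{z_j\}$ of distinct points set $\rho_j=\rho(z_j)$, $\mu_j=\mu(z_j)$ and $\mu_Z=\sum\mu_j\delta_{z_j}$. A positive measure $\tau$ is a \emph{Carleson measure} if $\exists C>0$, $\forall f\in X$
\begin{equation}
\int|f|^p\,d\tau\leq C\|f\|^p. \tag{Car}\label{car}
\end{equation}
Let $\beta$ be the Bergman metric. We call $Z$ \emph{separated} if $\exists c>0$, $\forall i\neq j$
\begin{equation}
\beta(z_i,z_j)\geq c\quad\text{if }s>0,\qquad \beta(z_i,z_j)\geq c\,(1+\beta(0,z_j))\quad\text{if }s=0. \tag{Sep}\label{sep}
\end{equation}
The three properties to be compared are these.
\begin{enumerate}
\item[(MI)] Restriction to $Z$ maps $\mathcal M(X)$ onto $\ell^\infty$.
\item[(SI)] Restriction to $Z$ maps $X$ into and onto $\ell^p(\mu_Z)$.
\item[(SC)] $Z$ satisfies (\ref{sep}) and $\mu_Z$ satisfies (\ref{car}).
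\end{enumerate}
The next theorem collects the cases in which, to our knowledge, their equivalence has been proved.

\begin{theorem}\label{known}
Conditions (MI), (SI) and (SC) are equivalent in each of the following cases:
\begin{enumerate}
\item $n=1$ and $p\sigma<1$;
\item $p=2$ and $\sigma\leq1/2$;
\item $n\geq2$, $\sigma=0$, and either $p<2+\frac1{n-1}$ or $p>2n$.
\end{enumerate}
\end{theorem}

The first case is due to B\"oe \cite{Bo1} for $\sigma=0$ and to Arcozzi, Blasi and Pau \cite{ABP} for $\sigma>0$. The second rests on the Pick property. It is due to B\"oe \cite{Bo2} for $\sigma<1/2$ and to Aleman, Hartz, McCarthy and Richter \cite{AHMR} for $\sigma=1/2$. The third comes from the memoir of Arcozzi, Rochberg and Sawyer \cite{ARS1}. They left open whether (SC) implies (MI) for $B_p$ when $2+\frac1{n-1}\leq p\leq2n$.

\subsection{The Range of the Interpolation Theorem}

Our first result answers that question, and covers every dimension and every $p$ below the line $p\sigma=1$.

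\begin{theorema}
If $p\sigma<1$ then (MI), (SI) and (SC) are equivalent.
\end{theorema}

On the line $p\sigma=1$ lie the $L^p$ versions of the Drury--Arveson space. For $n=1$ they are defined by $\int|f'|^p(1-|z|^2)^{p-1}dA<\infty$. The estimates by absolute values which prove Theorem A are no longer enough here, and we have to use cancellation.

\begin{theoremb}
If $p\sigma=1$ and $p\geq2$ then (MI), (SI) and (SC) are equivalent.
\end{theoremb}

The case $p=2$ is part of Theorem \ref{known}, and we prove the case $p>2$. In that case, and in Theorem A, the proof gives a bounded linear operator of interpolation from $\ell^\infty$ to $\mathcal M(X)$.

\subsection{Relations Between the Conditions}

The implications (MI) $\Rightarrow$ (SI) $\Rightarrow$ (SC) hold for all $p$ and $\sigma$. Outside the range of Theorems A and B neither can be reversed.

\begin{theoremc}
Suppose that $p\sigma>1$, or that $p\sigma=1$ and $p<2$. In every dimension there is a sequence which satisfies (SC) but not (SI), and there is a sequence which satisfies (SI) but not (MI).
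\end{theoremc}

For $p\sigma>1$ this reduces to familiar facts about Bergman spaces. The substantial case is $p\sigma=1$, $p<2$. There we find an $H^\infty$ interpolating sequence in the disk on which no nonzero function of $B_p^{1/p}$ vanishes. We do not attempt to describe the interpolating sequences in the range of Theorem C.

\subsection{The Building Blocks}

Our starting point is the paper \cite{ARS2} of Arcozzi, Rochberg and Sawyer on onto interpolation in the Dirichlet space. Following B\"oe \cite{Bo1}, they attach to each point a function obtained by integrating a kernel along a stretch of the geodesic from that point toward the origin. The stretches are disjoint, so the energies of these functions add. They also show that sums of arbitrarily small powers of $1-|z_j|$ over a box are controlled by the size of the box, and they use this thinness to absorb errors.

We combine the two observations and use them for another purpose. Because the union of the stretches is thin, the energies still add if the kernel has exponent one, whatever $n$ and $p$ may be. That kernel has positive real part, so the blocks can be inserted in a product formula of the kind that Jones \cite{J} introduced for $H^\infty$ and Berndtsson \cite{Be} carried to the ball.

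Three other borrowed tools should be named. The maximal function in Section \ref{secB} is that of Nazarov, Treil and Volberg \cite{NTV}. The sets in Lemma \ref{invisible} are relatives of Kahane's smooth sets \cite{K}. We obtain them from inner functions with small hyperbolic derivative, as constructed in \cite{AAN} and \cite{Sm}; see \cite{LN} for a use of such objects in the Bloch space. Finally, the averaging argument in Section \ref{converse} goes back to Drury and Bernard, and Amar \cite{Am} used it for the same purpose in Hardy--Sobolev spaces.

\subsection{Contents}

Section \ref{kernels} has the estimates that are used throughout. That (SC) implies (MI) is proved in Section \ref{secA} for Theorem A and in Section \ref{secB} for Theorem B. Section \ref{secC} contains the examples for Theorem C. The implications (MI) $\Rightarrow$ (SI) $\Rightarrow$ (SC), which finish Theorems A and B, are left to Section \ref{converse}.

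\section{Kernels and Carleson Measures}\label{kernels}

\subsection{Basic Estimates}

Constants implied by $\lesssim$ and $\approx$ may depend on $n,p,\sigma$, on fixed exponents, and on the sequence or measure under discussion. Fix integers $M=n+1$ and $L\geq n+s+2$, and let $p'=p/(p-1)$. Write
\[
d(z,w)=|1-\langle z,w\rangle|,\qquad Q(w,r)=\{z\in\mathbb B:d(z,w)<r\}.
\]
The function $\sqrt d$ satisfies the triangle inequality \cite[5.1.2]{Ru}, and $\rho(z)\leq2d(z,w)$. We normalize $\beta$ by $\cosh^2\beta(z,w)=d(z,w)^2/\rho(z)\rho(w)$. Our kernels are
\[
x_u(z)=\frac{\rho(u)}{1-\langle z,u\rangle},\qquad t(u,z)=|x_u(z)|,\qquad K_{\alpha,\gamma}(u,z)=t(u,z)^\alpha\,t(z,u)^\gamma .
\]
For $u\neq0$ the function $1-x_u$ is $|u|$ times a Blaschke factor in the variable $\langle z,u/|u|\rangle$. Hence $x_u$ takes values in
\[
\Delta=\{v\in\mathbb C:|1-v|\leq1\}=\{v:|v|^2\leq2\operatorname{Re}v\}.
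\]
In particular $t\leq2$. If $F$ is entire and $F-F(0)$ vanishes to order $\alpha$ at $0$, then
\begin{equation}
D_k(F\circ x_u)\lesssim K_{\alpha,k}(u,\cdot),\qquad k\geq1. \label{der}
\end{equation}
Splitting $u=z+(u-z)$ and using $|y-z|^2\leq2d(y,z)$ gives
\[
|\langle y-z,u\rangle|\leq3d(y,z)+2\sqrt{d(y,z)d(u,z)}.
\]
It follows that for a positive integer $\alpha$, whenever $d(u,y)\geq d(u,z)/4$,
\begin{equation}
|x_u(y)^\alpha-x_u(z)^\alpha|\lesssim t(u,z)^\alpha\min\Big\{1,\Big(\frac{d(y,z)}{d(u,z)}\Big)^{1/2}\Big\}. \label{diff}
\end{equation}

We use the standard volume estimate
\begin{equation}
\int_{Q(w,r)}\rho^\alpha\,d\lambda\lesssim r^\alpha,\qquad\alpha>n. \label{vol}
\end{equation}
Summing it over dyadic shells gives the Forelli--Rudin estimates
\begin{align}
\int K_{\alpha,\gamma}(u,z)\,d\lambda(u)&\lesssim1, &&\alpha>n,\ \gamma>0, \label{FR1}\\
\int K_{\alpha,\gamma}(u,z)\,d\nu(z)&\lesssim\rho(u)^s, &&\alpha>s,\ \gamma>n, \label{FR2}\\
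\int\frac{\rho(u)^L\,d\lambda(u)}{d(u,z)^{\alpha}d(u,y)^{\gamma}}&\lesssim d(z,y)^{L-\alpha-\gamma}, &&\alpha,\gamma<L<\alpha+\gamma. \label{FR3}
\end{align}
For the last one, treat separately the regions $d(u,z)<d(z,y)/4$ and $d(u,y)<d(z,y)/4$, and note that $d(u,z)\approx d(u,y)$ elsewhere.

By (\ref{der}), Jensen's inequality, (\ref{FR1}) and (\ref{FR2}), the operator
\[
\Gamma a=\int a(u)\,x_u^L\,d\lambda(u)
\]
is bounded from $L^p(\nu)$ to $X$. It has a bounded right inverse:
\begin{equation}
f=\Gamma\mathcal Af,\qquad\mathcal Af=c\,\rho^M(R+L)(R+L+1)\cdots(R+L+M-1)f. \label{rep}
\end{equation}
This is the Bergman reproducing formula for the measure $\rho^{L+M}d\lambda$, as one checks on homogeneous polynomials; see \cite{ZZ}.

If $r\leq2$ and $Q(w,r)$ is not empty, let $w'$ be the point of the segment $[0,w]$ with $\rho(w')=\min(1,2r)$. Then
\begin{equation}
|x_{w'}|\approx1\text{ on }Q(w,r),\qquad\|x_{w'}^L\|^p\lesssim r^s. \label{test}
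\end{equation}
Hence every Carleson measure satisfies the \emph{simple condition}
\begin{equation}
\tau(Q(w,r))\lesssim r^s,\qquad w\in\mathbb B,\ r>0. \tag{CarSimp}\label{simp}
\end{equation}
This condition does not control the values of a function in $X$, but it does control the oscillation.

\begin{lemma}\label{osc}
Let $0<\varepsilon\leq1/2$, $f=\Gamma a$, and $\Omega(z)=\int K_{L,\varepsilon}(u,z)|a(u)|\,d\lambda(u)$. Then $D_kf\lesssim\Omega$ for $k\geq1$, and
\begin{equation}
|f(y)-f(z)|\lesssim t(y,z)^{-\varepsilon}\Omega(y)+t(z,y)^{-\varepsilon}\Omega(z). \label{oscest}
\end{equation}
If $\int_{Q(w,r)}\rho^\varepsilon d\tau\lesssim r^{s+\varepsilon}$ for all $w,r$, in particular if $\tau$ satisfies (\ref{simp}), then $\int\Omega^p\,d\tau\lesssim\|a\|_{L^p(\nu)}^p$.
\end{lemma}

\textbf{Proof}: The first claim follows from (\ref{der}). If $d(u,y)\geq d(u,z)/4$ then (\ref{diff}) gives
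\begin{equation}
|x_u(y)^L-x_u(z)^L|\lesssim K_{L,\varepsilon}(u,z)\,t(z,y)^{-\varepsilon}. \label{diff2}
\end{equation}
For the other $u$ the same holds with $y$ and $z$ exchanged. This proves (\ref{oscest}). By (\ref{FR1}) and Jensen's inequality, $\Omega(z)^p\lesssim\int K_{L,\varepsilon}(u,z)|a(u)|^pd\lambda(u)$. The last claim now follows from
\[
\int K_{L,\varepsilon}(u,z)\,d\tau(z)\lesssim\sum_{l\geq0}\rho(u)^L(2^l\rho(u))^{s-L}\lesssim\rho(u)^s.
\]
\hfill$\square$

\subsection{Majorants}

A \emph{majorant} is a bounded function $S\geq0$ for which $S^pd\nu$ is a Carleson measure. Put $S^{[0]}=1$ and $S^{[k]}=S^{\min(1,k/(4M))}$ for $k\geq1$. Since $S$ is bounded,
\begin{equation}
S^{[k]}S^{[l]}\lesssim S^{[k+l]}. \label{mult}
\end{equation}
This notation will keep track of the terms in Leibniz' rule.

\begin{lemma}\label{major}
Let $\alpha>s$, let $\omega$ be a positive measure with $\int K_{\alpha,1/4}(u,z)\,d\omega(u)\lesssim1$, and let $h\geq0$ be bounded. Suppose that $d\tau=h^p\rho^sd\omega$ is a Carleson measure. Then $S=\int K_{\alpha,M}(u,\cdot)h(u)\,d\omega(u)$ is a majorant, and
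\begin{equation}
\int K_{\alpha,k-1/2}(u,\cdot)h(u)\,d\omega(u)\lesssim S^{[k]},\qquad k\geq1. \label{lower}
\end{equation}
\end{lemma}

\textbf{Proof}: $S$ is bounded because $K_{\alpha,M}\lesssim K_{\alpha,1/4}$. For $k>M$ the left side of (\ref{lower}) is $\lesssim S$. For $k\leq M$ apply H\"older's inequality to $K_{\alpha,k-1/2}=K_{\alpha,M}^\vartheta K_{\alpha,1/4}^{1-\vartheta}$, where $\vartheta=\frac{k-3/4}{M-1/4}\geq\frac k{4M}$.

By Jensen's inequality, $S(z)^p\lesssim\int K_{\alpha,M}(u,z)\rho(u)^{-s}d\tau(u)$. Take $\varepsilon\leq1/2$ with $p\varepsilon<\min(1,\alpha-s)$ and put $\gamma=M-p\varepsilon>n$. Let $f\in X$ and $a=\mathcal Af$. Comparing $f(z)$ with $f(u)$ by (\ref{oscest}) and using (\ref{FR2}), we get
\[
\int|f|^pS^p\,d\nu\lesssim\int(|f|^p+\Omega^p)\,d\tau+\int\Omega^p\,d\tau',\qquad
\frac{d\tau'}{d\nu}=\int K_{\alpha,\gamma}(u,\cdot)\frac{d\tau(u)}{\rho(u)^s}.
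\]
By Lemma \ref{osc} it remains to check (\ref{simp}) for $\tau'$. The points $u\in Q(w,4r)$ contribute $\lesssim\tau(Q(w,4r))\lesssim r^s$ to $\tau'(Q(w,r))$, by (\ref{FR2}). If $2^lr\leq d(u,w)<2^{l+1}r$ with $l\geq2$, and $z\in Q(w,r)$, then
\[
\rho(u)^{-s}K_{\alpha,\gamma}(u,z)\lesssim\rho(z)^\gamma(2^lr)^{-s-\gamma}.
\]
By (\ref{vol}), and (\ref{simp}) for $\tau$, these $u$ contribute $\lesssim2^{-l\gamma}r^s$. \hfill$\square$

\begin{lemma}\label{crit}
Let $S$ be a majorant. If $\varphi$ is holomorphic, $|\varphi|\leq1$, and $D_k\varphi\leq S$ for $4M\leq k\leq8M$, then $\|\varphi\|_{\mathcal M(X)}\lesssim1$.
\end{lemma}

\textbf{Proof}: We have $D_{8M}(\varphi f)\lesssim\sum_kD_k\varphi\,D_{8M-k}f$. If $k<4M$ then $D_k\varphi\lesssim1$ by Cauchy's estimates, and $\|D_{8M-k}f\|_{L^p(\nu)}\lesssim\|f\|$. The other terms are $\lesssim S(|f|+\Omega)$, and Lemma \ref{osc} applies to $S^pd\nu$. \hfill$\square$

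\section{Theorem A}\label{secA}

In this section $Z$ satisfies (SC). Taking $f=1$ in (\ref{car}) shows that $\sum\mu_j<\infty$, so we may order the points so that $\rho_1\geq\rho_2\geq\cdots$. The first two subsections are more general than Theorem A requires, because they are used again later.

\subsection{The Blocks}

Here $s\geq0$ is arbitrary. We will choose integers $\ell_j\geq1$ and let $\mathcal G_j$ be the set of the $\ell_j$ points $u\in[0,z_j]$ with $\rho(u)=2^l\rho_j$, $0\leq l<\ell_j$. A sum over $\mathcal G$ means $\sum_j\sum_{u\in\mathcal G_j}$. Define
\[
v_j=\sum_{u\in\mathcal G_j}x_u\Big/\sum_{u\in\mathcal G_j}x_u(z_j).
\]
Since $x_u(z_j)\geq1$ for $u\in\mathcal G_j$, the function $v_j$ is a convex combination of $0$ and the $x_u$. Thus $v_j$ takes values in $\Delta$, and $v_j(z_j)=1$.

\begin{lemma}\label{segments}
One can take $\ell_j=1$ if $s>0$, and $\ell_j\approx\log(2/\rho_j)$ if $s=0$, so that the following hold.
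\begin{enumerate}
\item For each positive $\alpha\geq s$,
\begin{equation}
\sum_{u\in\mathcal G\cap Q(w,r)}\rho(u)^\alpha\lesssim r^\alpha. \tag{Thin}\label{thin}
\end{equation}
Consequently $\sum_{u\in\mathcal G}K_{\alpha,\gamma}(u,z)\lesssim1$ for each $\gamma>0$.
\item The measure $\tau=\sum_j\ell_j^{-p}\sum_{u\in\mathcal G_j}\rho(u)^s\delta_u$ is a Carleson measure.
\item There is $\kappa<1$ with $|v_j(z_i)|\leq\kappa$ for $j>i$. Also $\sum_{j>i}|v_j(z_i)|^\alpha\lesssim1$ for each $\alpha>s$.
\end{enumerate}
\end{lemma}

\textbf{Proof}: The consequence in (1) follows by summing over the shells $d(u,z)\approx2^l\rho(z)$. For $j>i$, separation gives
\begin{equation}
|x_{z_j}(z_i)|^2\leq\frac{\rho_i\rho_j}{d(z_i,z_j)^2}\leq\frac1{\cosh^2c}<1. \label{less}
\end{equation}
If $s>0$ then $\tau=\mu_Z$, and (\ref{thin}) follows from (\ref{simp}). Moreover
\[
\sum_{j>i}|v_j(z_i)|^\alpha\leq\rho_i^{\alpha-s}\sum_j\frac{\rho_j^s}{d(z_i,z_j)^{\alpha}}\lesssim\rho_i^{\alpha-s}\sum_{l\geq0}(2^l\rho_i)^{s-\alpha}\lesssim1.
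\]

Now let $s=0$. Since $\sum\mu_j<\infty$, we have $\sum\rho_j^\varepsilon<\infty$ for every $\varepsilon>0$. By (\ref{sep}) there is $0<\eta\leq1/16$ with
\begin{equation}
d(z_i,z_j)^2\geq\rho_i\,\rho_j^{1-16\eta},\qquad i\neq j. \label{powersep}
\end{equation}
Put $\ell_j=1$ for the finitely many $j$ with $\rho_j^{\eta}>1/4$, and $\ell_j=1+\lfloor\eta\log_2(1/\rho_j)\rfloor$ for the others. Then $\rho(u)\leq\rho_j^{1-\eta}$ on $\mathcal G_j$.

If $j>i$ and $u\in\mathcal G_j$ then $2d(z_i,u)\geq d(z_i,z_j)\geq\rho_j^{1-8\eta}$. Hence $|v_j(z_i)|\leq2\rho_j^{7\eta}$. Together with (\ref{less}) for the exceptional $j$, this proves (3).

The sum of $\rho(u)^\alpha$ over all of $\mathcal G$ is finite, so in (1) we may assume that $r$ is small. If $\mathcal G_j$ meets $Q(w,r)$ then $\rho_j<2r$ and $z_j\in Q(w,9r)$, and $\mathcal G_j$ contributes $\lesssim\min(r,\rho_j^{1-\eta})^\alpha$. The indices with $\rho_j^{1-2\eta}\leq r$ contribute in total $\lesssim r^\alpha\sum\rho_j^{\eta\alpha}\lesssim r^\alpha$. The others have $\rho_j>r^{1+4\eta}$. If there were two of them, (\ref{powersep}) would give $r^{-16\eta}\lesssim r^{-8\eta}$, which fails for small $r$. This proves (1).

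For (2), apply (\ref{oscest}) to consecutive points of $\mathcal G_j$ and then use H\"older's inequality. For $u\in\mathcal G_j$ we obtain
\[
|f(u)|^p\lesssim|f(z_j)|^p+\ell_j^{p-1}\sum_{y\in\mathcal G_j}\Omega(y)^p.
\]
Thus $\int|f|^pd\tau\lesssim\int|f|^pd\mu_Z+\sum_{y\in\mathcal G}\Omega(y)^p$. By (\ref{thin}), Lemma \ref{osc} applies to counting measure on $\mathcal G$. \hfill$\square$

\medskip

The next lemma expresses the additivity of energies. It is needed in Sections \ref{secC} and \ref{converse}.

\begin{lemma}\label{blocks}
Let $\alpha>s$ be an integer and let $b_j=\sum_{u\in\mathcal G_j}x_u^\alpha\big/\sum_{u\in\mathcal G_j}x_u(z_j)^\alpha$. Then $b_j(z_j)=1$ and $\|\sum a_jb_j\|^p\lesssim\sum|a_j|^p\mu_j$. If $s>0$, the constant depends on $Z$ only through (\ref{simp}).
\end{lemma}

\textbf{Proof}: Let $f=\sum a_jb_j$ be a finite sum. By (\ref{der}), Lemma \ref{segments}(1) and Jensen's inequality,
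\[
(D_Mf)^p\lesssim\sum_j|a_j|^p\ell_j^{-p}\sum_{u\in\mathcal G_j}K_{\alpha,M}(u,\cdot).
\]
The value of the right side at the origin bounds $|f(0)|^p$ in the same way. Now use (\ref{FR2}) and $\ell_j^{-p}\sum_{u\in\mathcal G_j}\rho(u)^s\approx\mu_j$. \hfill$\square$

\subsection{The Interpolating Functions}

Here $s\leq1$. By (\ref{thin}) with $\alpha=1$, the series $\sum|v_j|$ converges locally uniformly. For a large integer $N$ define
\begin{equation}
E(v)=(1-v)e^{-v},\qquad W_j=\prod_{i>j}E(v_i),\qquad\Phi_j=v_j^N\,\frac{W_j}{W_j(z_j)}. \label{Phi}
\end{equation}
We need an upper bound for $|W_j|$ that survives the removal of a few factors. On $\Delta$ the function $\Lambda(v)=\min\{2,-\log|E(v)|\}$ is Lipschitz, vanishes at $0$, and satisfies $\Lambda(v)\geq|v|^2/2$. Put
\[
\widehat W_j=\exp\Big(-\sum_{i>j}\Lambda(v_i)\Big),\qquad H_j=\exp\Big(-\frac12\sum_{i>j}|v_i|^2\Big).
\]
If $k$ factors are removed from $W_j$, what remains has modulus at most $e^{2k}\widehat W_j$. Also $|v_j|^2H_j\lesssim H_j-H_{j-1}$, so that, as in \cite{J},
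\begin{equation}
\sum_j|v_j|^2H_j\lesssim1. \label{telescope}
\end{equation}

\begin{lemma}\label{size}
There is $N_0\geq0$, with $N_0=0$ if $s<1$, such that
\begin{equation}
|v_j|^{N_0}\,\widehat W_j\lesssim|W_j(z_j)|\,H_j\quad\text{on }\mathbb B. \label{ratio}
\end{equation}
For each sufficiently large $N$, the sum $\sum_j|\Phi_j|$ is bounded and the matrix $(\Phi_j(z_i))_{i,j}$ is invertible on $\ell^\infty$.
\end{lemma}

\textbf{Proof}: By Lemma \ref{segments}(3), the number of $i>j$ with $|E(v_i(z_j))|<e^{-2}$ is bounded, and each of these factors has modulus at least $(1-\kappa)/e$. Hence $|W_j(z_j)|\approx\widehat W_j(z_j)$. If $s<1$ then $\sum_{i>j}|v_i(z_j)|\lesssim1$, so $\widehat W_j(z_j)\approx1$, and (\ref{ratio}) follows from $\widehat W_j\leq H_j$.

Let $s=1$, so that $v_i=x_{z_i}$. Fix $z$ and put $r=d(z,z_j)$. Call $i>j$ near if $d(z_i,z_j)<4r$, and far otherwise. By (\ref{simp}), each dyadic shell about $z_j$ contributes a bounded amount to $\sum_i\rho_i/d(z_i,z_j)$. Therefore
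\[
\sum_{i\text{ near}}\Lambda(v_i(z_j))\lesssim\log\frac{4r}{\rho_j}=\log\frac4{|v_j(z)|}.
\]
By (\ref{diff}), the inequality $\rho_i\leq\rho_j\leq2r$, and (\ref{simp}),
\[
\sum_{i\text{ far}}\big(|v_i(z)-v_i(z_j)|+|v_i(z)|^2\big)\lesssim\sum_{i\text{ far}}\frac{\rho_i\,r^{1/2}}{d(z_i,z_j)^{3/2}}\lesssim1.
\]
Use $\Lambda(v)\geq|v|^2/2$ for the near indices and the Lipschitz bound for the far ones. For some $N_0$ we get
\[
\sum_{i>j}\big(\Lambda(v_i(z))-\Lambda(v_i(z_j))\big)\geq\frac12\sum_{i>j}|v_i(z)|^2-N_0\log\frac4{|v_j(z)|},
\]
which is (\ref{ratio}).

Thus $|\Phi_j|\leq C|v_j|^{N-N_0}H_j$ with $C$ independent of $N$. If $N\geq N_0+2$, then $\sum|\Phi_j|$ is bounded by (\ref{telescope}). We have $\Phi_i(z_i)=1$, and $\Phi_j(z_i)=0$ for $j<i$ because $E(1)=0$. Finally,
\[
\sum_{j>i}|\Phi_j(z_i)|\leq C\kappa^{N-N_0-2}\sum_{j>i}|v_j(z_i)|^2\leq\frac12
\]
for all $i$ once $N$ is large. \hfill$\square$

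\medskip

Fix such an $N$ with $N\geq N_0+4M+2$. To prove (MI) it is now enough to find a majorant $S$ with
\begin{equation}
\sum_jD_k\Phi_j\lesssim S^{[k]},\qquad1\leq k\leq8M. \label{goal}
\end{equation}
Indeed, for $\xi\in\ell^\infty$ the series $\sum\xi_j\Phi_j$ converges pointwise and boundedly, hence locally uniformly. By (\ref{goal}) and Lemma \ref{crit} its multiplier norm is $\lesssim\|\xi\|_\infty$. By Lemma \ref{size} its values on $Z$ can be any bounded sequence.

\subsection{The Sufficiency Proof}

Let $s<1$. By Lemma \ref{segments} we may apply Lemma \ref{major} with $\alpha=1$, with $\omega$ equal to counting measure on $\mathcal G$, and with $h=1/\ell_j$ on $\mathcal G_j$. This gives a majorant $S$, and by (\ref{der}) and (\ref{lower}) we have $\sum_jD_kv_j\lesssim S^{[k]}$ for $k\geq1$. The chain rule and (\ref{mult}) then give, for any fixed entire function $F$,
\begin{equation}
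\sum_jD_k(F\circ v_j)\lesssim S^{[k]},\qquad k\geq1. \label{chain}
\end{equation}

Expand $R^kW_j$ by Leibniz' rule. In each term at most $k$ factors are differentiated, and the product of the others is $\lesssim\widehat W_j$. Summing over the positions of the differentiated factors, using (\ref{chain}) with $F=E$, gives $D_kW_j\lesssim S^{[k]}\widehat W_j$. Since $N_0=0$ and $H_j\leq1$, (\ref{ratio}) yields
\[
D_k\Phi_j\lesssim S^{[k]}|v_j|^2H_j+\sum_{l=1}^kS^{[k-l]}D_l(v_j^N).
\]
Sum over $j$, using (\ref{telescope}) for the first term and (\ref{chain}) for the rest. This proves (\ref{goal}). Hence (SC) implies (MI) when $p\sigma<1$.

\section{Theorem B}\label{secB}

In this section $s=1$ and $p>2$. We keep the functions (\ref{Phi}). Lemma \ref{major} no longer applies with $\alpha=1$, so the derivatives of $\sum x_{z_j}$ cannot be estimated term by term. We estimate the sum as a whole, as the potential of a Carleson measure.

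\subsection{The Potential of a Carleson Measure}

\begin{proposition}\label{potential}
Let $\tau\neq0$ be a Carleson measure and put $\theta(u)=\rho(u)^{-1}\int x_u^L\,d\tau$. Then $|\theta|$ is a majorant.
\end{proposition}

\textbf{Proof}: Put $J=n+2$, so that $J+1\leq L$. For $\gamma>1$ let
\[
m_\gamma(z)=\int t(z,y)^\gamma d\tau(y)\approx\sum_{l\geq1}2^{-l\gamma}\,\tau(Q(z,2^l\rho(z))).
\]
The same comparison holds for any positive measure in place of $\tau$. By (\ref{simp}),
\begin{equation}
m_\gamma\lesssim\rho,\qquad|\theta|\lesssim m_J/\rho\lesssim1. \label{mbound}
\end{equation}

\textbf{Step 1.} We first compare $d\eta=|\theta|^{p'}d\nu$ with $\tau$. We claim that
\begin{equation}
\eta(Q(w,r))\lesssim P,\qquad\text{where }P=\sum_{l\geq2}2^{-lL}\tau(Q(w,2^lr)). \label{testing}
\end{equation}
Write $\theta=\theta_1+\theta_2$, where $\theta_1$ comes from the part of $\tau$ in $Q'=Q(w,4r)$. If $a$ is bounded and has compact support, then by (\ref{car})
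\[
\Big|\int a\,\theta_1\,d\nu\Big|=\Big|\int_{Q'}\Gamma a\,d\tau\Big|\lesssim\tau(Q')^{1/p'}\|a\|_{L^p(\nu)}.
\]
Thus $\int|\theta_1|^{p'}d\nu\lesssim\tau(Q')\lesssim P$. On $Q(w,r)$ we have $|\theta_2|\lesssim(\rho/r)^{L-1}P/r$. By (\ref{vol}) the integral of $|\theta_2|^{p'}d\nu$ over this set is $\lesssim r(P/r)^{p'}$. Since $P\lesssim r$, this proves (\ref{testing}).

In particular $\eta$ satisfies (\ref{simp}). Moreover, since $J<L$, summing (\ref{testing}) over the radii $2^l\rho(z)$ with weights $2^{-lJ}$ gives
\begin{equation}
\int t(z,u)^J\,d\eta(u)\lesssim m_J(z). \label{soft}
\end{equation}

\textbf{Step 2.} Let $f=\Gamma a$ with $a$ bounded and compactly supported. By (\ref{rep}) and Fatou's lemma it is enough to prove $\int|f\theta|^pd\nu\lesssim\|a\|^p_{L^p(\nu)}$ for these $f$. We compare $f(z)$ with an average of $f$ against $\tau$. Since $p>2$, we can fix $0<\varepsilon\leq1/2$ with $p(1-\varepsilon)\geq p'$. We claim that for all $u,y,z$
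\begin{align}
\big|t(z,y)^J&\big(x_u(y)^L-x_u(z)^L\big)-t(z,u)^Jx_u(y)^L\big| \label{three}\\
&\lesssim K_{L,\varepsilon}(u,z)\,t(z,y)^{J-\varepsilon}+K_{1/2,J}(u,z)\,t(u,y)^{L-1/2}. \nonumber
\end{align}
With $q=(d(u,y)/d(u,z))^{1/2}$, the last term equals $q\,t(z,u)^Jt(u,y)^L$. If $q\geq1/2$, this term dominates $t(z,u)^J|x_u(y)|^L$, and (\ref{diff2}) takes care of the rest. If $q<1/2$, the triangle inequality for $\sqrt d$ gives $t(z,y)^J=t(z,u)^J(1+O(q))$, while $|x_u(z)|^L=q^{2L}t(u,y)^L$. So (\ref{three}) holds in both cases.

Integrate the expression on the left of (\ref{three}) against $a(u)\,d\lambda(u)\,d\tau(y)$ and divide by $m_J(z)$. The result is
\begin{equation}
|f|\lesssim U+\frac{m_{J-\varepsilon}}{m_J}\,\Omega+\frac Y{m_J}, \label{split}
\end{equation}
where $\Omega$ is as in Lemma \ref{osc} and
\begin{align*}
U(z)&=\frac1{m_J(z)}\int t(z,\cdot)^J\,\big(|f|\,d\tau+|a\theta|\,d\nu\big),\\
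Y(z)&=\int K_{1/2,J}(u,z)\,m_{L-1/2}(u)\,|a(u)|\,d\lambda(u).
\end{align*}

\textbf{Step 3.} We estimate the three terms of (\ref{split}) in $L^p(|\theta|^pd\nu)$.

Let $\omega=\tau+\eta$ and write $|f|\,d\tau+|a\theta|\,d\nu=h\,d\omega$. Since $|a\theta|\,d\nu=|a||\theta|^{1-p'}d\eta$ and $p(p'-1)=p'$, we have
\[
\|h\|_{L^p(\omega)}\leq\|f\|_{L^p(\tau)}+\|a\|_{L^p(\nu)}\lesssim\|a\|_{L^p(\nu)}.
\]
Consider the maximal function
\[
h^*(z)=\sup_{Q(w,r)\ni z}\frac1{\omega(Q(w,9r))}\int_{Q(w,r)}h\,d\omega .
\]
Vitali's covering lemma for $\sqrt d$ shows that $h\mapsto h^*$ is of weak type $(1,1)$ with respect to $\omega$. It is also bounded on $L^\infty(\omega)$, and hence on $L^p(\omega)$. By (\ref{soft}),
\[
m_J(z)U(z)\lesssim h^*(z)\sum_{l\geq1}2^{-lJ}\omega(Q(z,9\cdot2^l\rho(z)))\lesssim h^*(z)\,m_J(z).
\]
Since $|\theta|^pd\nu\lesssim d\eta\leq d\omega$, the term $U$ has the required bound.

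By H\"older's inequality and (\ref{mbound}), $m_{J-\varepsilon}\leq m_J^{1-\varepsilon}m_{J-1}^\varepsilon\lesssim m_J^{1-\varepsilon}\rho^\varepsilon$. Hence
\[
\Big(\frac{m_{J-\varepsilon}}{m_J}\Big)^p|\theta|^p\lesssim\Big(\frac\rho{m_J}\Big)^{p\varepsilon}|\theta|^p\lesssim|\theta|^{p(1-\varepsilon)}\lesssim|\theta|^{p'}.
\]
So the second term is controlled by $\int\Omega^pd\eta$, and Lemma \ref{osc} applies.

For the third term we have $|\theta|Y/m_J\lesssim Y/\rho$. Writing out $m_{L-1/2}$ and using (\ref{FR3}) with exponents $J+1/2$ and $L-1/2$, we find
\[
\frac1{\rho(z)}\int K_{1/2,J}(u,z)\,m_{L-1/2}(u)\,d\lambda(u)\lesssim\frac{m_J(z)}{\rho(z)}\lesssim1.
\]
Recall that $d\nu=\rho\,d\lambda$. Jensen's inequality, (\ref{FR1}) and (\ref{mbound}) now give
\[
\int\Big(\frac Y\rho\Big)^pd\nu\lesssim\iint K_{1/2,J}(u,z)\,d\lambda(z)\;m_{L-1/2}(u)\,|a(u)|^p\,d\lambda(u)\lesssim\int|a|^pd\nu .
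\]
\hfill$\square$

\subsection{The Sufficiency Proof}

Let $Z$ satisfy (SC), and let $\theta$ be the function associated with $\tau=\mu_Z$. Now $v_i=x_{z_i}$. By Proposition \ref{potential} and two applications of Lemma \ref{major},
\[
S=\sum_iK_{3/2,M}(z_i,\cdot)+\int K_{M+1,M}(u,\cdot)\,|\theta(u)|\,d\lambda(u)
\]
is a majorant. We verify (\ref{goal}) for it.

Put $V_j=\sum_{i>j}v_i$ for $j\geq0$, so that $V_0(z)=\int(1-\langle z,y\rangle)^{-1}d\mu_Z(y)$. Fix $z$ and $k\geq1$. Then $\overline{R^kV_0(z)}=\int g\,d\mu_Z$, where $g=R^k(1-\langle\cdot,z\rangle)^{-1}$. By (\ref{rep}) this equals $\int(\mathcal Ag)\,\rho\,\theta\,d\lambda$. Since $|\mathcal Ag(u)|\lesssim\rho(u)^Md(u,z)^{-1-k-M}$, (\ref{lower}) gives
\[
D_kV_0(z)\lesssim\int K_{M+1,k}(u,z)\,|\theta(u)|\,d\lambda(u)\lesssim S^{[k]}(z).
\]
If $i\leq j$ then $\rho(z)/\rho_i\leq\rho(z)/\rho_j\leq2/|v_j(z)|$. Therefore
\[
D_kv_i\lesssim K_{1,k}(z_i,\cdot)=\Big(\frac\rho{\rho_i}\Big)^{1/2}K_{3/2,k-1/2}(z_i,\cdot)\lesssim|v_j|^{-1/2}K_{3/2,k-1/2}(z_i,\cdot).
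\]
Subtracting these terms from $V_0$ and using (\ref{lower}) again, we obtain
\begin{equation}
D_kV_j\lesssim|v_j|^{-1/2}S^{[k]},\qquad k\geq1. \label{Vj}
\end{equation}

Next write $E(v)=e^{-2v}\widetilde E(v)$. The function $\widetilde E(v)=(1-v)e^v$ is $1+O(v^2)$, so by (\ref{der}) and (\ref{lower})
\begin{equation}
\sum_iD_k(\widetilde E\circ v_i)\lesssim\sum_iK_{2,k}(z_i,\cdot)\lesssim S^{[k]},\qquad k\geq1. \label{Etilde}
\end{equation}
Differentiate $W_j=e^{-2V_j}\prod_{i>j}\widetilde E(v_i)$ a total of $k$ times. Each term is a product of derivatives of $V_j$, of at most $k$ factors $e^{-2v_i}R^l(\widetilde E\circ v_i)$ with $l\geq1$ and distinct $i$, and of the factors $E(v_i)$ for all other $i>j$. The orders of the derivatives add up to $k$, and $|e^{-2v_i}|\leq1$. So (\ref{Vj}), (\ref{Etilde}) and (\ref{mult}) give
\[
D_kW_j\lesssim|v_j|^{-4M}S^{[k]}\,\widehat W_j,\qquad0\leq k\leq8M.
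\]
Finally, $D_l(v_j^N)\lesssim|v_j|^{N-2}K_{2,l}(z_j,\cdot)$ for $l\geq1$, and $N\geq N_0+4M+2$. With (\ref{ratio}) this yields
\[
D_k\Phi_j\lesssim S^{[k]}|v_j|^2H_j+\sum_{l=1}^kS^{[k-l]}K_{2,l}(z_j,\cdot).
\]
Summing over $j$ with (\ref{telescope}) and (\ref{Etilde}) proves (\ref{goal}). Hence (SC) implies (MI) when $p\sigma=1$ and $p>2$.

\section{Relations Between Conditions and Theorem C}\label{secC}

\subsection{Reduction to the Disk}

Integrating in the last $n-1$ variables and using subharmonicity shows that $f\mapsto f(\cdot,0)$ is bounded from $B_p^\sigma(\mathbb B)$ to $B_p^\sigma(\mathbb D)$. Extension as a function of the first coordinate is a bounded right inverse. Hence a sequence $Z\subset\mathbb D$ satisfies (SC), or (SI), exactly when $Z\times\{0\}$ does.

In the rest of this section $X=B_p^\sigma(\mathbb D)$. If $f$ takes the values $1,0,0,\dots$ on $Z$, then $(z-z_1)f$ is a nonzero function which vanishes on $Z$. So a set of uniqueness for $X$ fails (SI). Likewise, if $Z$ is a set of uniqueness for $X\cap H^\infty$, then $Z\times\{0\}$ fails (MI) in every dimension. Theorem C therefore follows from the next result.

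\begin{proposition}\label{examples}
Suppose $s>1$, or $s=1$ and $p<2$. For each $T>0$ there is a sequence $Z_T\subset\mathbb D$ which satisfies (SC) and is a set of uniqueness for $X\cap H^\infty$. For small $T$ it is a set of uniqueness for $X$. For large $T$ it satisfies (SI).
\end{proposition}

\subsection{The Bergman Range}

If $s>1$ then $X$ is the Bergman space with norm comparable to $\|f\|_{L^p(\nu)}$. Let $Z_T$ be a maximal set whose points are at hyperbolic distance at least $T$ from each other. It satisfies (\ref{car}) by subharmonicity, and it fails the Blaschke condition. If $T<1$ and $f\in X$ vanishes on $Z_T$, then Schwarz's lemma gives
\[
|f(z)|^p\leq CT^p\int_{\beta(w,z)<3}|f(w)|^p\,d\lambda(w).
\]
Integrating against $\nu$ shows that $f=0$ if $T$ is small. For large $T$ we quote Rochberg's theorem \cite{Ro} that a sequence with a sufficiently large separation constant is interpolating for the Bergman space.

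\subsection{Sets That the Space Does Not See}

From now on $s=1$ and $1<p<2$. Integrals over the circle $\mathbb T$ are taken with respect to normalized length, and $|F|$ is the measure of a set $F\subset\mathbb T$. By the inequality of Littlewood and Paley \cite{LP}, $X$ is continuously contained in $H^p$. The dilations $f_r(z)=f(rz)$ satisfy $\|f_r\|\leq\|f\|$.

\begin{lemma}\label{invisible}
There are sets $F_k\subset\mathbb T$, each a finite union of arcs, such that $h_k=2\chi_{F_k}-1$ tends to $0$ weakly in $L^2$ and, for every compact $\mathcal K\subset L^{p'}(\mathbb T)$,
\[
\sup\Big\{\Big|\int_{\mathbb T}\psi fh_k\Big|:\psi\in\mathcal K,\ \|f\|\leq1\Big\}\longrightarrow0.
\]
\end{lemma}

\textbf{Proof}: Given a small $\varepsilon>0$, choose a set $A\subset\mathbb D\setminus\{0\}$ with no limit point in $\mathbb D$ which meets every hyperbolic disk of radius $\varepsilon$. Let $\Theta:\mathbb D\to\mathbb D\setminus A$ be a universal covering map with $\Theta(0)=0$. The radial limits of $\Theta$ lie in $\mathbb T\cup A$, and each point of $A$ is the limit only on a null set. Thus $\Theta$ is inner.

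Fix $z$, and compose $\Theta$ on both sides with automorphisms so that $z$ and $\Theta(z)$ are moved to $0$. The new map $g$ has $|g'(0)|=\rho(z)|\Theta'(z)|/\rho(\Theta(z))$. It sends $\{|w|<1/2\}$ into itself, and by Bloch's theorem the image of that disk contains a disk of radius $c|g'(0)|$. The image misses a copy of $A$, so $|g'(0)|\lesssim\varepsilon$.

Let $U$ be the harmonic extension of $\operatorname{sign}\operatorname{Im}\zeta$, and put $H=U\circ\Theta$. Then $H(0)=0$, the boundary function $h$ of $H$ equals $\pm1$ almost everywhere, and $\rho|\nabla H|\lesssim\varepsilon$. Also $\int\rho|\nabla H|^2dA\lesssim\|h\|_2^2=1$. Green's formula, H\"older's inequality and $p'>2$ give
\begin{align*}
\Big|\int_{\mathbb T}fh\Big|&\lesssim\int_{\mathbb D}|f'||\nabla H|\log\frac1{|z|}\,dA\\
&\lesssim\|f\|\Big(\varepsilon+\Big(\int_{\mathbb D}(\rho|\nabla H|)^{p'}\frac{dA}\rho\Big)^{1/p'}\Big)\lesssim\varepsilon^{1-2/p'}\|f\|.
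\end{align*}
Since $X\subset H^p$, the estimate persists when $\{h=1\}$ is approximated closely enough by a finite union of arcs. Letting $\varepsilon\to0$, we obtain $F_k$ for which the functionals $f\mapsto\int fh_k$ tend to $0$ in the norm of $X^*$.

The $h_k$ are real and bounded, so taking $f=z^l$ shows that $h_k\to0$ weakly. The shift and the backward shift are bounded on $X$, so the functionals $f\mapsto\int\psi fh_k$ also tend to $0$ in norm when $\psi$ is a trigonometric polynomial. These $\psi$ are dense in $L^{p'}$, and $|\int\psi fh_k|\lesssim\|\psi\|_{p'}\|f\|$. This proves the lemma. \hfill$\square$

\subsection{The Construction}

Let $P_r$ denote convolution with the Poisson kernel. We choose finite unions of arcs $\mathbb T=E_0\supset E_1\supset\cdots$, numbers $\varepsilon_g>0$, and radii $r_g=1-\delta_g\geq1/2$. Given $E_g$, the next choices are made in the following order. For $g=0$ the conditions involving $g-1$ are omitted.

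\begin{enumerate}
\item Choose $\varepsilon_g\leq\min\{\varepsilon_{g-1}/4,\ |E_g|e^{-g/|E_g|}\}$.
\item Choose $\delta_g\leq\delta_{g-1}/(T+8)$ so small that every component of $E_g$ has arc length at least $T\delta_g$, and
\begin{equation}
\|\chi_{\mathbb T\setminus E_g}P_r\chi_{E_g}\|_{p'}\leq\varepsilon_g,\qquad r_g\leq r<1. \label{leak}
\end{equation}
\item The functions $P_r\phi$ with $|\phi|\leq1$ and $r\leq\sqrt{r_g}$ form a relatively compact subset of $L^{p'}$. Use Lemma \ref{invisible} to choose $F$ so that for all of them
\begin{equation}
\Big|\int_{\mathbb T}(P_r\phi)\,f\,(2\chi_F-1)\Big|\leq\varepsilon_g\|f\|,\qquad f\in X. \label{blind}
\end{equation}
By the weak convergence in that lemma, we may also require that $E_{g+1}=E_g\cap F$, with isolated points discarded, has positive measure, and that
\begin{equation}
|E_{g+1}\cap I|\leq\tfrac12|E_g\cap I|+4^{-g}|I|\quad\text{for all arcs }I\text{ with }|I|\geq\delta_g. \label{half}
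\end{equation}
\end{enumerate}

Let $\mathcal N_g$ be a maximal subset of $E_g$ whose points are at arc distance at least $T\delta_g$ from each other. The $g$th \emph{row} is $\{r_g^2\zeta:\zeta\in\mathcal N_g\}$, and $Z_T$ is the union of the rows. On the $g$th row $\delta_g\leq\rho\leq4\delta_g$. Iterating (\ref{half}) gives
\begin{equation}
|E_g|\lesssim2^{-g},\qquad\sum_{l\geq g}|E_l\cap I|\lesssim|I|\quad\text{if }|I|\geq\delta_g. \label{packing}
\end{equation}
We now prove the assertions of Proposition \ref{examples}.

\medskip

\textbf{Condition (SC).} The points within a row are separated because of their spacing. Different rows are separated because $\delta_{g+1}\leq\delta_g/8$. We claim that, with an absolute constant,
\begin{equation}
\sup_j\sum_{i\neq j}\frac{\rho_i\rho_j}{d(z_i,z_j)^2}\leq C(T^{-1}+T^{-2}). \label{gram}
\end{equation}
Let $z_j=r_g^2\zeta_j$. The other points of row $g$ contribute $\lesssim T^{-2}$. Row $l<g$ contributes $\lesssim(1+T^{-1})\delta_g/\delta_l$, and the sum of these is $\lesssim T^{-1}$. If $l>g$, each point of $\mathcal N_l$ lies in a subarc of $E_l$ of length $T\delta_l/2\leq\delta_g$, and these subarcs do not overlap. So the rows $l>g$ contribute at most a constant times
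\[
\frac1T\int_{\mathbb T}\frac{\delta_g}{(\delta_g+|\zeta-\zeta_j|)^2}\sum_{l>g}\chi_{E_l}(\zeta),
\]
which is $\lesssim T^{-1}$ by (\ref{packing}). This proves (\ref{gram}).

Separation and (\ref{gram}) say that $Z_T$ is uniformly separated. By Carleson's theorem \cite[Ch.~VII]{G}, $\sum\rho_j\delta_{z_j}$ is a Carleson measure for the Hardy spaces, with bounds independent of $T\geq1$. Since $X\subset H^p$, condition (SC) holds.

\medskip

\textbf{Uniqueness.} Suppose that $f\in X$ vanishes on $Z_T$ and $\|f\|\leq1$. Put $y_g=\int_{E_g}|f_{r_g}|$.

Every point $r_g\zeta$ with $\zeta\in E_g$ is within pseudohyperbolic distance $\varkappa=T/\sqrt{1+T^2}$ of a zero of $f_{r_g}$. Dividing out that zero gives $|f(r_g^2\zeta)|\leq\varkappa\,P_{r_g}|f_{r_g}|(\zeta)$. Integrate over $E_g$ and use (\ref{leak}):
\begin{equation}
\int_{E_g}|f_{r_g^2}|\leq\varkappa\int_{\mathbb T}|f_{r_g}|\,P_{r_g}\chi_{E_g}\leq\varkappa\,y_g+C\varepsilon_g. \label{gain}
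\end{equation}

Next write $y_g=\int\phi f_{r_g}$ with $|\phi|\leq\chi_{E_g}$. Put $b=r_{g+1}^2$ and $r=r_g/b$. Since $r_{g+1}^4\geq r_g$, we have $r_g\leq r\leq\sqrt{r_g}$. Also $y_g=\int(P_r\phi)f_b$. Let $F$ be the set chosen at stage $g$. Applying (\ref{blind}) to $f_b$, and then (\ref{leak}), we get
\[
y_g\leq2\int_F|P_r\phi||f_b|+\varepsilon_g\leq2\int_{E_{g+1}}|f_b|+C\varepsilon_g .
\]
Combined with (\ref{gain}) for $g+1$, this gives $y_g\leq2\varkappa\,y_{g+1}+C\varepsilon_g$. Since $\varepsilon_{g+1}\leq\varepsilon_g/4$, iteration yields
\[
y_g\leq(2\varkappa)^l\,y_{g+l}+C'\varepsilon_g,\qquad l\geq1.
\]

If $T$ is so small that $\varkappa<1/2$, the first term tends to $0$ as $l\to\infty$, because the $y_g$ are bounded. If $f$ is bounded it tends to $0$ for every $T$, because $y_{g+l}\lesssim2^{-l}\|f\|_\infty$ by (\ref{packing}). In either case $y_g\leq C'\varepsilon_g$. By Jensen's inequality and the choice of $\varepsilon_g$,
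\[
\int_{\mathbb T}\log|f_{r_g}|\leq|E_g|\log\frac{y_g}{|E_g|}+\|f\|_{H^1}\leq-g+C''.
\]
If $f$ were not identically zero, the left side would be finite and nondecreasing in $g$. So $f=0$.

\medskip

\textbf{Condition (SI) for large $T$.} Let $T\geq1$, and let $B$ be the matrix with entries $x_{z_j}(z_i)^2$. Its diagonal entries are $1$. By (\ref{gram}), $B-I$ has norm $O(1/T)$ on $\ell^1(\mu_Z)$.

Apply Lemma \ref{blocks} with $\alpha=2$ in the space $H^2=B_2^{1/2}$, whose associated measure is the same $\mu_Z$, and then apply Carleson's embedding. This shows that $B$ is bounded on $\ell^2(\mu_Z)$ uniformly in $T$. By the Riesz--Thorin theorem, $B-I$ has norm less than $1$ on $\ell^p(\mu_Z)$ when $T$ is large. Thus every sequence in $\ell^p(\mu_Z)$ is the restriction of a function $\sum a_jx_{z_j}^2$ with $a\in\ell^p(\mu_Z)$. That function belongs to $X$ by Lemma \ref{blocks}. This completes the proofs of Proposition \ref{examples} and Theorem C.

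\section{Converse Results}\label{converse}

We return to arbitrary $n\geq1$, $1<p<\infty$ and $s\geq0$.

\begin{theorem}\label{necessity}
(MI) implies (SI), and (SI) implies (SC).
\end{theorem}

\subsection{Derivatives of Multipliers}

The next lemma is part of the description of multipliers given by Ortega and F\`abrega \cite{OF}. We include the short proof for derivatives of high order.

\begin{lemma}\label{multcar}
If $\|\varphi\|_{\mathcal M(X)}\leq1$ and $k\geq3M$, then $\int|f|^p(D_k\varphi)^pd\nu\lesssim\|f\|^p$ for $f\in X$.
\end{lemma}

\textbf{Proof}: We first check (\ref{simp}) for $(D_k\varphi)^pd\nu$ when $k\geq2M$. Take $w'$ as in (\ref{test}) and put $g=\varphi x_{w'}^L$. Then $g$ is bounded and $\|g\|^p\lesssim r^s$. On $Q(w,r)$ we have $|R^lx_{w'}^{-L}|\lesssim r^{-l}$, so
\[
D_k\varphi\lesssim\sum_{l=0}^k(\rho/r)^lD_{k-l}g.
\]
For $l\geq M$ use $D_{k-l}g\lesssim1$ and (\ref{vol}). For $l<M$ use $\|D_{k-l}g\|_{L^p(\nu)}\lesssim\|g\|$. This gives (\ref{simp}).

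For $k\geq3M$, Leibniz' rule gives
\[
|f|D_k\varphi\lesssim D_k(\varphi f)+\sum_{l<k}D_l\varphi\,D_{k-l}f.
\]
The terms with $l<2M$ are $\lesssim D_{k-l}f$ with $k-l>M$. The other terms of the sum are controlled by Lemma \ref{osc} and the first part of the proof. \hfill$\square$

\subsection{Completion of the Proofs of Theorems A and B}

We now prove Theorem \ref{necessity}.

\textbf{Separation.} Under either (MI) or (SI), the open mapping theorem provides $f_j\in X$ with $f_j(z_i)=\delta_{ij}$ and $\|f_j\|^p\lesssim\mu_j$. In the case of (MI), multiply a function nearly extremal for evaluation at $z_j$ by an interpolating multiplier. The $f_j$ are uniformly bounded on the hyperbolic unit balls about the $z_j$. By Schwarz's lemma, $\beta(z_i,z_j)\geq c>0$ for $i\neq j$.

If $s=0$ we need more. By (\ref{diff}) and (\ref{vol}),
\begin{align*}
\int_{d(u,y)\geq d(u,z)}|x_u(y)^L-x_u(z)^L|^{p'}d\lambda(u)&\lesssim\sum_{l\geq0}\min\Big\{1,\frac{d(y,z)}{2^l\rho(z)}\Big\}^{p'/2}\\
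&\lesssim\log\frac{4d(y,z)}{\rho(z)}.
\end{align*}
Add the symmetric estimate and use (\ref{rep}) and H\"older's inequality. This gives
\[
|f(y)-f(z)|\lesssim\|f\|(1+\beta(y,z))^{1/p'}.
\]
With $f=f_j$ we obtain $\log(2/\rho_j)\lesssim1+\beta(z_i,z_j)$, and (\ref{sep}) follows. Under (SI) the closed graph theorem gives (\ref{car}), so (SI) implies (SC).

\medskip

\textbf{The Carleson condition.} Assume (MI) and fix a positive integer $q$. For each $\xi\in\{\pm1\}^q$ choose $\varphi_\xi$ with $\varphi_\xi(z_j)=\xi_j$ for $j\leq q$ and $\|\varphi_\xi\|_{\mathcal M(X)}\lesssim1$. Let $\mathbb E$ denote the average over $\xi$, and put $\psi_j=\mathbb E(\xi_j\varphi_\xi)$. Then $\psi_j(z_j)=1$. By the dual form of Khintchine's inequality, for each $k\geq0$
\[
\Big(\sum_j(D_k\psi_j)^2\Big)^{1/2}\lesssim\Psi_k:=\big(\mathbb E(D_k\varphi_\xi)^p\big)^{1/p}\lesssim1.
\]
Leibniz' rule and the Cauchy--Schwarz inequality give
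\[
\sum_jD_{9M}(\psi_j^2f)\lesssim\sum_{k_1+k_2+k_3=9M}\Psi_{k_1}\Psi_{k_2}\,D_{k_3}f .
\]
In each term one of the indices is at least $3M$. If it is $k_3$, the term has $L^p(\nu)$ norm $\lesssim\|f\|$. If it is $k_1$ or $k_2$, the same bound follows from Lemmas \ref{multcar} and \ref{osc}, averaged over $\xi$. Also $\sum_j|\psi_j(0)|^2\lesssim1$. Consequently
\[
\sum_{j\leq q}\mu_j|f(z_j)|^p\lesssim\sum_{j\leq q}\|\psi_j^2f\|^p\lesssim|f(0)|^p+\int\Big(\sum_{j\leq q}D_{9M}(\psi_j^2f)\Big)^pd\nu\lesssim\|f\|^p.
\]
The constants do not depend on $q$, so (\ref{car}) holds.

\medskip

\textbf{Interpolation in the space.} We have shown that (MI) implies (SC), so the functions $b_j$ of Lemma \ref{blocks} are available. Given $a\in\ell^p(\mu_Z)$, put
\[
g_q=\mathbb E\Big(\varphi_\xi\sum_{j\leq q}\xi_ja_jb_j\Big).
\]
Then $g_q(z_i)=a_i$ for $i\leq q$, and $\|g_q\|\lesssim\|a\|_{\ell^p(\mu_Z)}$. A subsequence converges locally uniformly, and by Fatou's lemma the limit belongs to $X$. It interpolates $a$, so (SI) holds. \hfill$\square$

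\medskip

Theorem \ref{necessity} and Section \ref{secA} prove Theorem A. Theorem \ref{necessity}, Section \ref{secB} and, for $p=2$, Theorem \ref{known}(2) prove Theorem B.

\begin{thebibliography}{AHMR}

\bibitem[AAN]{AAN} A. B. Aleksandrov, J. M. Anderson and A. Nicolau, \emph{Inner functions, Bloch spaces and symmetric measures}, Proc. London Math. Soc. \textbf{79} (1999), 318--352.

\bibitem[AHMR]{AHMR} A. Aleman, M. Hartz, J. E. McCarthy and S. Richter, \emph{Interpolating sequences in spaces with the complete Pick property}, Int. Math. Res. Not. (2019), 3832--3854.

\bibitem[Am]{Am} E. Amar, \emph{Interpolating sequences and Carleson measures in the Hardy--Sobolev spaces of the ball in $\mathbb C^n$}, Studia Math. \textbf{241} (2018).

\bibitem[ABP]{ABP} N. Arcozzi, D. Blasi and J. Pau, \emph{Interpolating sequences on analytic Besov type spaces}, Indiana Univ. Math. J. \textbf{58} (2009), 1281--1318.

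\bibitem[ARS1]{ARS1} N. Arcozzi, R. Rochberg and E. Sawyer, \emph{Carleson measures and interpolating sequences for Besov spaces on complex balls}, Mem. Amer. Math. Soc. \textbf{182} (2006), no. 859.

\bibitem[ARS2]{ARS2} N. Arcozzi, R. Rochberg and E. Sawyer, \emph{Onto interpolating sequences for the Dirichlet space}, arXiv preprint, May 2016.

\bibitem[Be]{Be} B. Berndtsson, \emph{Interpolating sequences for $H^\infty$ in the ball}, Indag. Math. \textbf{47} (1985), 1--10.

\bibitem[Bi]{Bi} C. J. Bishop, \emph{Interpolating sequences for the Dirichlet space and its multipliers}, preprint, 1994.

\bibitem[Bo1]{Bo1} B. B\"oe, \emph{Interpolating sequences for Besov spaces}, J. Funct. Anal. \textbf{192} (2002), 319--341.

\bibitem[Bo2]{Bo2} B. B\"oe, \emph{An interpolation theorem for Hilbert spaces with Nevanlinna--Pick kernel}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2077--2081.

\bibitem[C]{C} L. Carleson, \emph{An interpolation problem for bounded analytic functions}, Amer. J. Math. \textbf{80} (1958), 921--930.

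\bibitem[G]{G} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic Press, 1981.

\bibitem[J]{J} P. W. Jones, \emph{$L^\infty$ estimates for the $\bar\partial$ problem in a half-plane}, Acta Math. \textbf{150} (1983), 137--152.

\bibitem[K]{K} J.-P. Kahane, \emph{Trois notes sur les ensembles parfaits lin\'eaires}, Enseign. Math. \textbf{15} (1969), 185--192.

\bibitem[LN]{LN} A. Limani and A. Nicolau, \emph{Shift invariant subspaces in the Bloch space}, arXiv preprint, 2023.

\bibitem[LP]{LP} J. E. Littlewood and R. E. A. C. Paley, \emph{Theorems on Fourier series and power series II}, Proc. London Math. Soc. \textbf{42} (1936), 52--89.

\bibitem[MS]{MS} D. E. Marshall and C. Sundberg, \emph{Interpolating sequences for the multipliers of the Dirichlet space}, preprint, 1994.

\bibitem[NTV]{NTV} F. Nazarov, S. Treil and A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Int. Math. Res. Not. (1998), 463--487.

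\bibitem[OF]{OF} J. M. Ortega and J. F\`abrega, \emph{Pointwise multipliers and decomposition theorems in analytic Besov spaces}, Math. Z. \textbf{235} (2000), 53--81.

\bibitem[Ro]{Ro} R. Rochberg, \emph{Interpolation by functions in Bergman spaces}, Michigan Math. J. \textbf{29} (1982), 229--236.

\bibitem[Ru]{Ru} W. Rudin, \emph{Function Theory in the Unit Ball of $\mathbb C^n$}, Springer, 1980.

\bibitem[SS]{SS} H. S. Shapiro and A. L. Shields, \emph{On some interpolation problems for analytic functions}, Amer. J. Math. \textbf{83} (1961), 513--532.

\bibitem[Sm]{Sm} W. Smith, \emph{Inner functions in the hyperbolic little Bloch class}, Michigan Math. J. \textbf{45} (1998), 103--114.

\bibitem[ZZ]{ZZ} R. Zhao and K. Zhu, \emph{Theory of Bergman spaces in the unit ball of $\mathbb C^n$}, M\'em. Soc. Math. Fr. \textbf{115} (2008).

\end{thebibliography}

\end{document}
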